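\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\tO}{\widetilde{\Omega}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Lie}{Lie}
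\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{A Morita classification of twisted toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a canonical finite-dimensional algebra to every projective toric
variety over an arbitrary field. Isomorphisms of varieties correspond exactly
to Morita equivalences preserving a distinguished projective module, and every
twisted form of such a pointed algebra comes from a toric variety. This extends
the bijection between Severi--Brauer varieties and central simple algebras to
all projective toric varieties, with no rationality hypothesis. In the smooth
case, the derived category of the variety embeds in that of the algebra, and the
variety is already determined by the algebra modulo the cube of its radical.
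The square does not suffice.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ with separable closure $k_s$. By a \emph{projective toric
variety} we mean a $k$-variety of positive dimension which becomes a split
projective toric variety over $k_s$. No torus action is fixed, and isomorphisms
are just isomorphisms of varieties.

The first examples are the real projective line and the real conic without
points. They are told apart by the algebras $M_2(\bbR)$ and $\bbH$. They are
also told apart by the algebras
\[
\begin{pmatrix}\bbR&\bbR^2\\0&\bbR\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}\bbR&\bbH\\0&\bbH\end{pmatrix},
\]
which are not semisimple but which describe their derived categories. In the
same way, a Severi--Brauer variety of any dimension corresponds both to a
central simple algebra and to a twisted form of the algebra of
A.~Beilinson~\cite{Bei}.

The first point of view has been carried a long way. M.~Blunk~\cite{Blu}
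classified del Pezzo surfaces of degree $6$ by separable algebras, and
A.~Merkurjev and I.~Panin~\cite{MP} showed that the $K$-theory of a smooth
projective toric variety is a summand of that of a separable algebra.
A.~Duncan~\cite[\S 8]{Dun} asked when the forms of a toric variety inject into
the forms of a separable algebra. He obtained such an injection, for algebras
with suitably labelled factors, when the variety is smooth and projective and
its Picard lattice is invertible. This is a retract rationality condition, and
in general separable algebras do not distinguish the forms; see \cite{BDLM}.

We show that the second point of view works in general and gives a bijection.
Given $X$, consider the torus-invariant real ample divisors on $X_{k_s}$ whose
classes are very close to zero. Rounding them produces a finite set $\Omega$ of
divisor classes (Definition~\ref{def:omega}). For $\bbP^n$ it is
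$\{0,-1,\dots,-n\}$. Let $\calE_X$ be the smallest sheaf on $X$ which over $k_s$
is a direct sum of the sheaves $\calO(d)$, $d\in\Omega$, with all of them
occurring. Our algebra is
\[ \Lambda_X=\End(\calE_X). \]
It is \emph{pointed} by the projective module $\Hom(\calE_X,\calO_X)$.

\begin{thm}\label{thm:main}
Let $X$ and $X'$ be projective toric varieties over $k$.
\begin{enumerate}
\item[(a)] Pullback of sheaves is a bijection from the set of isomorphisms
$X\to X'$ to the set of isomorphism classes of pointed Morita equivalences from
$\Lambda_{X'}$ to $\Lambda_X$.
\item[(b)] Suppose that a pointed $k$-algebra becomes Morita equivalent, over
some field extension, to the pointed algebra of a projective toric variety. Then
it is Morita equivalent to the pointed algebra of a projective toric variety
over $k$.
\item[(c)] If $X$ and $X'$ are smooth, every Morita equivalence from
$\Lambda_{X'}$ to $\Lambda_X$ is pointed. In particular, $X\simeq X'$ if and
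only if $\Lambda_X\simeq\Lambda_{X'}$, and $\Aut_k(X)\simeq\Out_k(\Lambda_X)$.
\end{enumerate}
\end{thm}

Thus, for every projective toric variety $X$, there is a bijection
\[
\left\{\begin{tabular}{c}isomorphism classes\\ of $k$-forms of $X$\end{tabular}\right\}
\longleftrightarrow
\left\{\begin{tabular}{c}pointed Morita classes\\ of $k$-forms of $\Lambda_X$\end{tabular}\right\}
\]
compatible with field extension, where forms of the algebra are taken in the
sense of~(b). The variety may be singular and the characteristic is arbitrary.
The algebra recovers the fan as well as the twist.

The next result relates the algebra to the geometry of $X$ and measures how far
beyond separable algebras one has to go.

\begin{thm}\label{thm:smooth}
Let $X$ be a smooth projective toric variety over $k$.
\begin{enumerate}
\item[(a)] The algebra $\Lambda_X$ has finite global dimension, and
$\mathbf{R}\!\Hom(\calE_X,-)$ is a fully faithful functor
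$D^b(X)\to D^b(\Lambda_X)$.
\item[(b)] Among smooth projective toric varieties, $X$ is determined by
$\Lambda_X/\rad^3$. In general it is not determined by $\Lambda_X/\rad^2$.
\end{enumerate}
\end{thm}

The set $\Omega$ enlarges the collection of J.~F.~Thomsen~\cite{Tho} and
A.~Bondal~\cite{Bon}, which is obtained by rounding real \emph{principal}
divisors. That collection depends only on the rays; moving into the ample cone
makes the fan visible. The Bondal--Thomsen collection resolves the diagonal by
work of Hanlon--Hicks--Lazarev~\cite{HHL} and Favero--Huang~\cite{FH}, and it
gives a tilting object in the Cox category of~\cite{BBB}.
Theorem~\ref{thm:smooth}(a) is a variant of those results, proved by a similar
convexity argument. The new results are Theorem~\ref{thm:main} and
Theorem~\ref{thm:smooth}(b). For exceptional collections on twisted toric
varieties, see \cite{BDM} and \cite{Fan}.

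We should say what is not achieved. The embedding in
Theorem~\ref{thm:smooth}(a) is usually not an equivalence, and we do not decide
whether $X$ always has a tilting bundle. Nor do we address birational
classification, where Amitsur's conjecture remains open; see \cite{Kol}. Also,
one can encode any \emph{polarized} variety in a finite-dimensional algebra by
truncating its coordinate ring. The algebra $\Lambda_X$ differs in requiring no
choices and in being tied to the derived category.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:omega} defines
$\Omega$ and reconstructs the fan from it. Section~\ref{sec:split} treats split
varieties, and Section~\ref{sec:twists} deduces Theorem~\ref{thm:main} by
descent. Sections~\ref{sec:derived} and~\ref{sec:sep} prove the two parts of
Theorem~\ref{thm:smooth}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Algebras}

Algebras are finite-dimensional and modules are right modules. We write
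$\proj B$ for the category of finitely generated projective $B$-modules. A
\emph{Morita equivalence} is a $k$-linear equivalence $\proj B\to\proj B'$. It
is given by a bimodule, so it extends along any field extension.

A \emph{pointed algebra} is a pair $(B,P)$ with $P\in\proj B$ and $\End(P)=k$.
A Morita equivalence $\Phi$ from $(B,P)$ to $(B',P')$ is \emph{pointed} if
$\Phi(P)\simeq P'$. A choice of such an isomorphism is a \emph{rigidification}.

We freely use the Krull--Schmidt theorem for modules and for coherent sheaves on
a projective variety. We also use that two such objects are isomorphic as soon
as they become isomorphic over a field extension.

\subsection{Split toric varieties}

Our reference is \cite{CLS}. Let $X$ be a split projective toric variety of
dimension $n$, with torus $T$, character lattice $M$ and fan $\Sigma$. Let $E$
be the set of rays, with primitive generators $v_\rho$. We regard $M$ as a
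subgroup of $\bbZ^E$ by setting $m_\rho=\langle m,v_\rho\rangle$, so that
$\Cl(X)=\bbZ^E/M$. The class of a vector $y$ is written $[y]$, and the standard
basis vectors are $e_\rho$. Vectors are ordered and rounded coordinatewise. Note
that each map $m\mapsto m_\rho$ takes $M$ onto $\bbZ$, and that $M_\bbR$
contains no nonzero vector $y\ge0$.

Let $\Amp(X)\subset\Cl(X)_\bbR$ be the convex cone of real ample classes. For
$y\in\bbR^E$, the class $[y]$ is ample if and only if for each maximal cone
$\sigma$ there is $m_\sigma\in M_\bbR$ such that $y+m_\sigma$ vanishes on the
rays of $\sigma$ and is positive on all other rays. In that case the $m_\sigma$
are precisely the vertices of the polytope $\{m\in M_\bbR: y+m\ge0\}$.

Choose a representative $a_d\in\bbZ^E$ of each class $d$, with $a_0=0$, and let
$\calO(d)$ be the corresponding divisorial sheaf. Let $R=k[x_\rho:\rho\in E]$ be
the Cox ring \cite{Cox}. Then
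\begin{equation}\label{eq:hom}
\Hom(\calO(d),\calO(d'))=\bigoplus_{a_d\le a_{d'}+m}k\chi^m\simeq R_{d'-d},
\qquad \chi^m\mapsto x^{a_{d'}+m-a_d},
\end{equation}
and composition corresponds to multiplication.

\subsection{Rounding convex sets}

\begin{lem}\label{lem:convex}
Let $W\subset\bbR^E$ be nonempty, open and convex, and let
$Q=\{\lfloor y\rfloor:y\in W\}$.
\begin{enumerate}
\item[(a)] Any $a,b\in Q$ are joined by a path in $Q$ with steps $\pm e_\rho$
along which every coordinate is monotone.
\item[(b)] The order complex of the poset $Q$ is contractible.
\end{enumerate}
\end{lem}

\begin{proof}
Since $W$ is open, it meets the open cubes $a+(0,1)^E$ and $b+(0,1)^E$. Choose
general points of these two intersections. No point of the segment joining them
has two integer coordinates, so rounding the segment gives the path in~(a).

Give $Q$ the topology with basis $Q_{\le a}=\{c\in Q:c\le a\}$ for $a\in Q$.
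These sets are contractible. The preimage of $Q_{\le a}$ in $W$ is cut out by
the inequalities $y_\rho<a_\rho+1$, so it is nonempty, open and convex. A
continuous map which is a weak equivalence over every member of a basis is a
weak equivalence, and a poset with this topology is weakly equivalent to its
order complex \cite[Theorems 6 and 2]{McC}. This proves~(b).
\end{proof}

\section{Small Ample Divisors}\label{sec:omega}

\subsection{The set $\Omega$}

Let $X$ be split, and let $Z\subset\Cl(X)_\bbR$ be the image of the cube
$[0,1]^E$. We have $Z\cap(-Z)=\{0\}$.

\begin{defn}\label{def:omega}
The set $\Omega$ consists of those $d\in\Cl(X)$ for which $d+Z$ contains ample
classes arbitrarily close to $0$. Its preimage in $\bbZ^E$ is denoted $\tO$.
\end{defn}

The image of $\Omega$ in $\Cl(X)_\bbR$ lies in $-Z$, so $\Omega$ is finite. It
contains $0$ and is stable under translation by torsion classes.

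Moreover, $\Omega$ does not depend on the choice of torus. Indeed, for $d\ne0$,
the number of rays with $[e_\rho]=d$ is the codimension in $H^0(X,\calO(d))$ of
the span of all products of two sections of nonzero degree. Thus $Z$ and
$\Omega$ are preserved by all isomorphisms, including semilinear ones.

\begin{lem}\label{lem:U}
There is an open convex set $U\subset\bbR^E$ such that
$\tO=\{\lfloor y\rfloor:y\in U\}$.
\end{lem}

\begin{proof}
The compact sets $d+Z$ form a locally finite family. Hence there is a ball $B$
around $0$ such that $B\cap\Amp(X)$ meets $d+Z$ exactly when $d\in\Omega$.
Choose a point in each of these finitely many intersections, and let
$K\subset B\cap\Amp(X)$ be their convex hull. A sufficiently small open convex
neighbourhood of $K$ still meets $d+Z$ exactly when $d\in\Omega$. Let $U$ be its
preimage in $\bbR^E$. Then $a\in\tO$ if and only if $U$ meets $a+[0,1]^E$. As
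$U$ is open, this happens if and only if $U$ meets $a+[0,1)^E$.
\end{proof}

We regard $\tO$ as a graph with edges $a\to a+e_\rho$, and we call $\rho$ the
\emph{direction} of such an edge. By Lemma~\ref{lem:convex}(a), this graph is
the Hasse diagram of the poset $\tO$, it is connected, and its graph metric is
the $\ell^1$-metric.

\subsection{Recovering the fan}

Let $X'$ be a second split projective toric variety, with data $M'$, $E'$,
$\tO'$, and so on. The description of half-spaces by distances used below is due
to D.~Djokovi\'c \cite{Djo}.

\begin{prop}\label{prop:poset}
Let $f\colon\tO'\to\tO$ be an isomorphism of posets. Suppose there is an
isomorphism $g\colon M'\to M$ with $f(a+m)=f(a)+g(m)$ for all $a$ and $m$. Then
\[ f(a)=\pi(a)+f(0), \]
where $\pi\colon\bbZ^{E'}\to\bbZ^E$ is the bijection of coordinates induced by
an isomorphism of fans. Moreover, $[f(0)]$ is a torsion class.
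\end{prop}

\begin{proof}
Put $H(\rho,j)=\{c\in\tO:c_\rho>j\}$, and define $H'(\rho,j)$ similarly. This
set is nonempty and proper because $M\subset\tO$. The edges entering it are
exactly the edges $a\to a+e_\rho$ with $a_\rho=j$, so the set determines
$(\rho,j)$. For any such edge, $H(\rho,j)$ is the set of vertices nearer to the
head than to the tail.

As $f$ is an isomorphism of directed graphs, it takes $H'(\rho,0)$ to some
$H(\pi(\rho),j)$. The sets $H'(\rho,i)$ are the $M'$-translates of
$H'(\rho,0)$. Hence $f$ takes every edge of direction $\rho$ to an edge of
direction $\pi(\rho)$. The same applies to $f^{-1}$, so $\pi$ is a bijection.
By connectedness, $f(a)=\pi(a)+f(0)$, and $\pi(M')=M$.

Using $\pi$, we may assume that the two fans have the same lattice and the same
rays. Put $c=[f(0)]$, so that $\Omega=\Omega'+c$. Both sets contain $0$ and map
into $-Z$. Thus $c$ maps into $Z\cap(-Z)=\{0\}$ and is torsion. In particular,
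$\tO=\tO'$. It remains to prove that $\Sigma=\Sigma'$.

Let $\sigma$ be a maximal cone of $\Sigma$, let $\tau$ be a set of $n$ linearly
independent rays of $\sigma$, and let $\rho$ be a ray not in $\sigma$. Write
$v_\rho=\sum_{t\in\tau}\lambda_tv_t$. The linear form
\[ \ell(y)=y_\rho-\sum_{t\in\tau}\lambda_ty_t \]
vanishes on $M$ and is positive on $\Amp(X)$. We claim that it is also positive
on $\Amp(X')$.

If not, there is a vector $y$, ample on $X'$, which vanishes on $\tau$ and has
$y_\rho\le0$. Choose $a\in\{0,-1\}^E$ such that $\epsilon y\in a+[0,1]^E$ for
all small $\epsilon>0$. We may take $a_\rho=-1$. For $t\in\tau$, we may take
$a_t=0$ if $\lambda_t\ge0$ and $a_t=-1$ otherwise. Then $a\in\tO'$. But
$\ell\le0$ on $a+[0,1]^E$, so $a\notin\tO$. This contradiction proves the claim.

Now let $y$ be ample on $X'$. Choose a vertex $m$ of the polyhedron defined by
$(y+m)_t\ge0$ for the rays $t$ of $\sigma$. Then $y+m$ vanishes on $n$
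independent rays of $\sigma$, so by the claim it is positive on all rays outside
$\sigma$. Hence $m$ is a vertex of the polytope of $y$, and the corresponding
maximal cone $\sigma'$ of $\Sigma'$ lies in $\sigma$. By symmetry, $\sigma'$
contains a maximal cone of $\Sigma$, which can only be $\sigma$. So
$\sigma=\sigma'$, and the fans are equal.
\end{proof}

\subsection{The algebra}

Now let $X$ be any projective toric variety over $k$. The Galois group acts on
$\Omega\subset\Cl(X_{k_s})$. Let $\calP_X$ be the category of coherent sheaves
on $X$ which over $k_s$ become direct sums of sheaves $\calO(d)$ with
$d\in\Omega$.

\begin{lem}\label{lem:sheaves}
For each Galois orbit $\omega\subset\Omega$ there is an indecomposable sheaf
$\calE_\omega\in\calP_X$ whose geometric summands have their classes in
$\omega$. Every object of $\calP_X$ is a direct sum of these. The algebra
$A_\omega=\End(\calE_\omega)$ is a division algebra, and its center is a
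separable extension of $k$ of degree $|\omega|$.
\end{lem}

\begin{proof}
Let $L/k$ be a finite Galois extension splitting $X$, and let $d\in\omega$. The
pushforward of $\calO(d)$ from $X_L$ to $X$ is geometrically a sum of conjugates
of $\calO(d)$. Let $\calE_\omega$ be one of its indecomposable summands.

The geometric multiplicities of any $\calF\in\calP_X$ are constant on orbits.
Hence some $\calF^{\oplus r}$ is isomorphic to a sum of sheaves $\calE_\omega$,
first over $k_s$ and therefore over $k$. By Krull--Schmidt, so is $\calF$.

There are no nonzero maps $\calO(d)\to\calO(\gamma d)$ for a conjugate
$\gamma d\ne d$. Otherwise, composing the conjugates of such a map would give a
nonzero effective principal divisor. Thus $A_\omega\otimes k_s$ is a product of
$|\omega|$ matrix algebras. As $A_\omega$ is local, the last assertion follows.
\end{proof}

\begin{defn}
We set $\calE_X=\bigoplus_\omega\calE_\omega$ and $\Lambda_X=\End(\calE_X)$.
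\end{defn}

The algebra $\Lambda_X$ is basic, and $\Lambda_X/\rad=\prod_\omega A_\omega$ is
separable. We identify $\calP_X$ with $\proj\Lambda_X$ by the functor
$\Hom(\calE_X,-)$; the distinguished object is $\calO_X$. For any field
extension $K/k$, the pointed algebra $\Lambda_X\otimes K$ is Morita equivalent
to $\Lambda_{X_K}$.

\section{Structure of the Split Algebra}\label{sec:split}

In this section, $X$ and $X'$ are split. Let $\calC$ be the full subcategory of
$\calP_X$ on the objects $\calO(d)$, $d\in\Omega$. By \eqref{eq:hom}, its
morphisms have a basis of \emph{monomials}
\[ x^{b-a}\colon\calO([a])\to\calO([b]), \]
indexed by the pairs $a\le b$ in $\tO$ modulo translation by $M$.

\subsection{Derivations}

Let $D=\bbG_m^{\Omega\setminus\{0\}}\times T$. Its character lattice is
$\widehat D=\bbZ^{\Omega\setminus\{0\}}\oplus M$. Define an injective map
\[ \iota\colon\tO\to\widehat D,\qquad a_d+m\mapsto(\varepsilon_d,m), \]
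where the $\varepsilon_d$ are the basis vectors and $\varepsilon_0=0$. The torus
$D$ acts on $\calC$, with weight $\iota(b)-\iota(a)$ on the monomial indexed by
$a\le b$. These weights generate $\widehat D$ because $\tO$ is connected, so the
action is faithful. Distinct monomials between the same two objects have
distinct weights.

A \emph{cocycle} with values in an abelian group $G$ is an $M$-invariant
function $c$ on the pairs $a\le b$ in $\tO$ such that
$c(a,b')=c(a,b)+c(b,b')$ whenever $a\le b\le b'$.

\begin{lem}\label{lem:cocycle}
Every cocycle has the form $c(a,b)=\xi(\iota(b)-\iota(a))$ for a homomorphism
$\xi\colon\widehat D\to G$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:convex}(b), we have $c(a,b)=h(b)-h(a)$ for a function $h$ on
$\tO$ with $h(0)=0$. For $m\in M$, the function $h(a+m)-h(a)$ is constant along
edges, hence equal to $h(m)$. So $h$ is additive on $M$, and we may take
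$\xi(\varepsilon_d)=h(a_d)$ and $\xi|_M=h|_M$.
\end{proof}

A \emph{root}, in the sense of M.~Demazure \cite{Dem}, is an element $m\in M$
with $m_\rho=-1$ for one ray $\rho$ and all other coordinates nonnegative. It
gives a $\bbG_a$-action on the graded ring $R$, and hence on $\calC$, by
\[ x_\rho\mapsto x_\rho+t\,x^{m+e_\rho}. \]
The associated derivation is $\partial_m(x^u)=u_\rho x^{u+m}$. By a derivation
of $\calC$ we mean a family of linear endomorphisms of its morphism spaces
satisfying the Leibniz rule.

\begin{lem}\label{lem:der}
The space of derivations of $\calC$ is spanned by $\Lie D$ and the
$\partial_m$. Its part of $T$-weight zero is $\Lie D$.
\end{lem}

\begin{proof}
It suffices to consider a nonzero derivation $\delta$ of some $T$-weight $m$.
Then $\delta(x^{b-a})=c(a,b)\,x^{b-a+m}$, where $c(a,b)=0$ unless
$b-a+m\ge0$. The Leibniz rule says that $c$ is a cocycle with values in $k$. If
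$m=0$, then $\delta\in\Lie D$ by Lemma~\ref{lem:cocycle}.

Suppose that $m\ne0$. Since $\calC$ is generated by edges, $c$ is nonzero on
some edge, say of direction $\rho$. Then $m+e_\rho\ge0$. As $m$ has a negative
coordinate, it is a root with $m_\rho=-1$, and $c$ vanishes on edges of all
other directions.

Write $c(a,b)=h(b)-h(a)$. By Lemma~\ref{lem:convex}(a), two vertices with the
same $\rho$-coordinate are joined by a path with no edge of direction $\rho$.
So $h(a)=\bar h(a_\rho)$ for a function $\bar h$ on $\bbZ$. By $M$-invariance,
$\bar h(j+1)-\bar h(j)$ does not depend on $j$. Therefore $\delta$ is a multiple
of $\partial_m$.
\end{proof}

\subsection{Equivalences}

The next proof uses conjugacy of maximal tori, a familiar device in isomorphism
problems for toric objects; see \cite{Dem} and \cite{Gub}.

\begin{thm}\label{thm:split}
Let $\Phi\colon\calP_{X'}\to\calP_X$ be a $k$-linear equivalence. Then
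$\Phi(\calO_{X'})\simeq\calO(d)$ for a torsion class $d$. If $d=0$, there is a
unique isomorphism $F\colon X\to X'$ with $\Phi\simeq F^*$. Given a
rigidification of $\Phi$, exactly one isomorphism $\Phi\simeq F^*$ is
compatible with it.
\end{thm}

\begin{proof}
Up to isomorphism, $\Phi$ is induced by an isomorphism of categories
$\phi\colon\calC'\to\calC$. Call an equivalence \emph{geometric} if it is
isomorphic to the pullback along an isomorphism of varieties.

First assume that $k$ is algebraically closed. Let $H$ be the linear algebraic
group of automorphisms of $\calC$ fixing every object. Let $H_1$ be the closed
connected subgroup generated by $D$ and the root subgroups. By
Lemma~\ref{lem:der}, we have $\Lie H\subset\Lie H_1$, so $H^\circ=H_1$. The
same lemma shows that $D$ is a maximal torus of $H$.

Every element of $H^\circ$ is geometric. Indeed, the action of $(s,t)\in D$ is
isomorphic, via the scalars $s$, to pullback by $t$. Elements of root subgroups
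are graded automorphisms of $R$. For an ample Cartier class $l$, they act on
$X=\Proj\bigoplus_jR_{jl}$ and compatibly on the modules $\bigoplus_jR_{d+jl}$
defining the sheaves $\calO(d)$.

The torus $\phi D'\phi^{-1}$ is also maximal in $H$. After composing $\phi$
with an element of $H^\circ$, we may assume that it equals $D$. Then $\phi$
takes monomials to scalar multiples of monomials, and it acts on their weights
by an isomorphism $\psi\colon\widehat{D'}\to\widehat D$.

Choose $c\in\tO$ with $[c]=\phi(0)$. We claim that for each $a\in\tO'$ there is
a point $f(a)\in\tO$, necessarily unique, with
\begin{equation}\label{eq:lift}
\psi(\iota'(a))=\iota(f(a))-\iota(c),\qquad [f(a)]=\phi([a]).
\end{equation}
This holds for $a=0$. Suppose it holds for $a$, and let $b\ge a$. The image of
the monomial indexed by $a\le b$ is a multiple of the monomial indexed by
$f(a)\le\bar b$ for a unique $\bar b$. Comparing weights shows that
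\eqref{eq:lift} holds with $f(b)=\bar b$. The case $b\le a$ is the same, so the
claim follows by connectedness.

This argument also shows that $f$ preserves the order. Applying it to
$\phi^{-1}$ gives an order-preserving inverse. Taking $a\in M'$ in
\eqref{eq:lift}, we see that $\psi(M')=M$; it follows that
$f(a+m)=f(a)+\psi(m)$. By Proposition~\ref{prop:poset}, the class $\phi(0)$ is
torsion.

If $\phi(0)=0$, take $c=0$. Then $f$ comes from an isomorphism of fans. After
composing with the corresponding geometric equivalence, we may assume that
$X=X'$ and that $\phi$ rescales each monomial. The scalars form a cocycle with
values in $k^\times$, so $\phi\in D(k)$ by Lemma~\ref{lem:cocycle}. Thus $\phi$
is geometric.

Now let $k$ be arbitrary. The first assertion follows by extending scalars.
Suppose $d=0$, and let $F$ be an isomorphism over the algebraic closure inducing
$\Phi$. For $m\in M'$, a path from $0$ to $m$ in $\tO'$ gives a zigzag of
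nonzero maps in $\calC'$ which begins and ends at $\calO_{X'}$. These maps are
invertible at the generic point, and their composite there is $\chi^m$. Hence
$F^*\chi^m$ is the composite of the image of this zigzag under $\Phi$. This
determines $F$ and shows that $F^*\chi^m\in k(X)$. So $F$ is unique and is
defined over $k$.

Finally, an endomorphism of the identity functor of $\calC$ is a scalar on each
object, and these scalars agree by connectedness. The space of natural
transformations $\Phi\to F^*$ commutes with field extension. It is therefore
one-dimensional and spanned by an isomorphism. A rigidification fixes the
scalar.
\end{proof}

\section{Twists of the Split Algebra}\label{sec:twists}

\begin{lem}\label{lem:smoothAut}
Let $X$ be split, let $\calF=\bigoplus_{d\in\Omega}\calO(d)^{\oplus r_d}$ with
all $r_d>0$, and let $C=\End(\calF)$. Then the automorphism group scheme of the
algebra $C$ is smooth.
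\end{lem}

\begin{proof}
We may assume that $k$ is algebraically closed. After subtracting an inner
derivation, any derivation of $C$ vanishes on the separable subalgebra
$\prod_dM_{r_d}(k)$. It is then induced by a derivation of $\calC$. By
Lemma~\ref{lem:der}, $\Lie\Aut(C)$ is spanned by the images of the Lie algebras
of $\GL_1(C)$, of $D$ and of the root groups. These groups are smooth, so they
map to the reduced subgroup of $\Aut(C)$. That subgroup therefore has the same
Lie algebra as $\Aut(C)$, which proves smoothness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $\Phi\colon\calP_{X'}\to\calP_X$ be a pointed equivalence. Choose a
finite Galois extension $L/k$ splitting both varieties. By
Theorem~\ref{thm:split}, $\Phi_L\simeq F^*$ for a unique isomorphism
$F\colon X_L\to X'_L$. The Galois conjugates of $F$ have the same property, so
$F$ is defined over $k$. The space of natural transformations $\Phi\to F^*$
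becomes one-dimensional over $L$, spanned by an isomorphism. Hence
$\Phi\simeq F^*$ over $k$.

(b) Let $(B,P)$ be the pointed algebra and let $K$ be the extension, which we
may take to be algebraically closed. There are a split projective toric variety
$X_0$ over $k$ and an algebra $C=\End(\calF)$ as in Lemma~\ref{lem:smoothAut},
together with an isomorphism $B_K\simeq C_K$ under which $P$ corresponds to
$\Hom(\calF,\calO)$. The scheme of isomorphisms from $B$ to $C$ is smooth. The
isomorphisms matching these two modules form an open subscheme, because the
multiplicities of the indecomposable projective $C$-modules are locally constant
in a family. This subscheme is nonempty, so it has a point over a finite Galois
extension $L/k$. We obtain a pointed equivalence
\[ \Psi\colon\proj B_L\to\calP_Y,\qquad Y=(X_0)_L, \]
and we fix a rigidification.

For $\gamma$ in the Galois group $\Gamma$ of $L/k$, let $\gamma^*$ be the
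corresponding semilinear autoequivalence of $\proj B_L$. It has a canonical
rigidification because $P$ is defined over $k$. Apply Theorem~\ref{thm:split} to
$Y$ and its conjugate by $\gamma$. We find a unique semilinear automorphism
$F_\gamma$ of $Y$ and a unique isomorphism
\[ \Psi\circ\gamma^*\simeq F_\gamma^*\circ\Psi \]
compatible with the rigidifications. By uniqueness, the $F_\gamma$ form a
descent datum and these isomorphisms of functors respect composition.

As $Y$ is projective, it descends to a variety $X$ over $k$. The functor $\Psi$
identifies the $\Gamma$-equivariant objects on the two sides. By Galois descent,
this is a pointed equivalence $\proj B\simeq\calP_X$.

(c) The class group of a smooth split projective toric variety is torsion-free.
By Theorem~\ref{thm:split}, any equivalence $\Phi$ satisfies
$\Phi(\calO_{X'})\simeq\calO_X$ over a splitting field, and hence over $k$. A
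Morita equivalence between basic algebras takes the regular module to the
regular module. Thus isomorphism classes of Morita equivalences are the same as
algebra isomorphisms modulo inner automorphisms. The remaining assertions follow
from~(a).
\end{proof}

\section{Derived Categories and Index Reduction}\label{sec:derived}

From now on $X$ is smooth, so $\calE=\calE_X$ is a vector bundle. We write
$\Lambda=\Lambda_X$.

\begin{prop}\label{prop:diagonal}
The evaluation map
$\calE^\vee\boxtimes^{\mathbf L}_\Lambda\calE\to\calO_\Delta$ on $X\times X$ is
a quasi-isomorphism.
\end{prop}

\begin{proof}
The statement is unaffected by field extension and Morita equivalence, so we may
assume that $X$ is split. Let $X_\sigma$ and $X_\tau$ be the affine charts of
two maximal cones. Over $X_\sigma\times X_\tau$, the left side is computed by
the bar complex with terms
\[
\bigoplus_{d_0,\dots,d_j\in\Omega}
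\Gamma(X_\sigma,\calO(-d_j))\otimes R_{d_j-d_{j-1}}\otimes\cdots\otimes
R_{d_1-d_0}\otimes\Gamma(X_\tau,\calO(d_0)).
\]
A basis is given by the tensors
\[ x^{m-b_j}\otimes x^{b_j-b_{j-1}}\otimes\cdots\otimes x^{b_1-b_0}\otimes x^{b_0}, \]
where $m\in M$ and $b_0\le\dots\le b_j$ is a chain in the poset
\[
Q_m=\{b\in\tO: b\ge0\text{ on the rays of }\tau,\
b\le m\text{ on the rays of }\sigma\}.
\]
So the bar complex is the direct sum of the chain complexes of the nerves of the
$Q_m$. Evaluation sends each vertex of $Q_m$ to $\chi^m$.

If $m$ is negative on a ray of $\sigma\cap\tau$, then $Q_m$ is empty. Suppose
instead that $\chi^m$ is regular on $X_\sigma\cap X_\tau$. There is $m_0\in M$
which vanishes on $\sigma\cap\tau$, is positive on the other rays of $\tau$ and
is negative on the other rays of $\sigma$ \cite[Lemma 1.2.13]{CLS}. Large
multiples of $m_0$ lie in $Q_m$, so $Q_m$ is nonempty. It is the rounding of the
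open convex set of all $y\in U$ with $y_\rho>0$ on $\tau$ and $y_\rho<m_\rho+1$
on $\sigma$. By Lemma~\ref{lem:convex}(b), it is contractible. Hence the bar
complex resolves $\Gamma(X_\sigma\cap X_\tau,\calO)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}(a)]
The category $\calC$ has no oriented cycles of nonzero non-invertible maps, so
$\Lambda$ has finite global dimension. By Proposition~\ref{prop:diagonal}, the
counit
\begin{equation}\label{eq:counit}
\mathbf{R}\!\Hom(\calE,\calF)\otimes^{\mathbf L}_\Lambda\calE\to\calF
\end{equation}
is an isomorphism for every $\calF\in D^b(X)$. Hence the right adjoint
$\mathbf{R}\!\Hom(\calE,-)$ is fully faithful.
\end{proof}

By resolution and d\'evissage, $K_*(X)$ is therefore a direct summand of
$K_*(\prod_\omega A_\omega)$. This is the theorem of \cite{MP} with a canonical
separable algebra. The same algebra governs index reduction. For Severi--Brauer
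varieties the following is the formula of Schofield and Van den Bergh
\cite{SV}, whose $K$-theoretic argument we follow.

\begin{cor}
For every central simple $k$-algebra $C$,
\[ \ind(C\otimes_kk(X))=\gcd_\omega\ |\omega|\cdot\ind(A_\omega\otimes_kC). \]
\end{cor}

\begin{proof}
The $\calO_X$-ranks of coherent $\calO_X\otimes C$-modules generate the subgroup
$\deg(C)\ind(C\otimes k(X))\,\bbZ$ of $\bbZ$. By \eqref{eq:counit}, every such
module is quasi-isomorphic to a bounded complex of modules
$P\otimes_\Lambda\calE$ with $P\in\proj(\Lambda\otimes C)$. The indecomposable
$P$ correspond to the simple algebras $A_\omega\otimes C$. Over $k_s$, the one
corresponding to $\omega$ splits into $|\omega|\ind(A_\omega\otimes C)$
indecomposable projectives. Each of these gives a sheaf of rank $\deg(C)$.
\end{proof}

\section{Comparison to Separable Algebras}\label{sec:sep}

We now show that $\Lambda$ is described by three pieces of linear data, much as
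a del Pezzo surface of degree $6$ is described by a triple in \cite{Blu}.

\begin{prop}\label{prop:quadratic}
Let $A=\prod_\omega A_\omega$. There are an $A$-bimodule $V$ and a sub-bimodule
$I\subset V\otimes_AV$ such that $\Lambda$ is the quotient of the tensor algebra
$T_A(V)$ by the ideal generated by $I$.
\end{prop}

\begin{proof}
By \cite[Theorem 5.1]{Dun}, some torus defined over $k$ acts faithfully on $X$
with a dense orbit. Over $k_s$, the isotypic decompositions of the
$\calE_\omega$ give a decomposition $\calE=\bigoplus_dV_d\otimes\calO(d)$ whose
summands are permuted by the Galois group. Grade
\[ \Lambda\otimes k_s=\bigoplus_{d,d'}\Hom(V_d,V_{d'})\otimes R_{d'-d} \]
by the total degree of monomials. The Galois group permutes the invariant prime
divisors, so this grading descends to $\Lambda$. Its degree zero part is $A$.
Let $V$ be its degree one part.

It remains to show that $T_A(V)\to\Lambda$ is surjective with kernel generated
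in degree two, and for this we may assume that $X$ is split. Surjectivity
follows from Lemma~\ref{lem:convex}(a). For the kernel, we must show that any
two increasing paths from $a$ to $b$ in $\tO$ are connected by moves which
interchange two consecutive steps and stay in $\tO$. We use induction on the
length.

Fix $y\in U\cap(b+(0,1)^E)$, and let $W=U\cap(a+(0,1)^E)$. For $x\in W$,
consider the point where the segment from $x$ to $y$ first leaves $a+(0,1)^E$.
Let $S(x)$ be the set of rays $\rho$ for which its $\rho$-coordinate is
$a_\rho+1$. This point lies in $U$. So, for distinct $\rho,\rho'\in S(x)$, the
vectors $a+e_\rho$, $a+e_{\rho'}$ and $a+e_\rho+e_{\rho'}$ lie in $\tO$ and are
at most $b$. By induction and Lemma~\ref{lem:convex}(a), all increasing paths
from $a$ to $b$ with first step in $S(x)$ are equivalent.

We have $\emptyset\ne S(x')\subset S(x)$ for $x'$ near $x$. Since $W$ is
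connected, the equivalence class just found is independent of $x$. Finally,
every possible first step $\rho$ lies in some $S(x)$. Indeed, $U$ is convex and
meets the open cubes at $a$ and $a+e_\rho$, so it meets the interior of their
common facet. It suffices to take $x\in W$ close to such a point.
\end{proof}

\begin{example}\label{ex:hasse}
Let $k=\bbQ$ and $L=\bbQ(\sqrt{13},\sqrt{17})$. Let $T$ be the norm one torus of
$L/\bbQ$, and let $X$ be a smooth projective equivariant compactification of
$T$. Let $X'$ be the twist of $X$ by the $T$-torsor $N_{L/\bbQ}(z)=25$. This
torsor has points over every completion of $\bbQ$ but none over $\bbQ$
\cite[Exercise 5.3]{CF}. A smooth projective toric variety has a rational point
only if its open orbit does \cite[Proposition 3.7]{Dun}. So $X'(\bbQ)$ is empty,
and $X\not\simeq X'$.

The two varieties have the same Galois set $\Omega$. Over a field where a
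projective variety has a point, every Galois-invariant class of line bundles
descends. Hence the division algebras $A_\omega$ of $X$ and of $X'$ split at
every place of their centers, so they are fields. Thus $A$ is the same \'etale
algebra in both cases. The bimodule $V$ is a module over the \'etale algebra
$A\otimes A$, so it is determined by its geometric ranks. These also agree. We
conclude that
\[ \Lambda_X/\rad^2\simeq A\oplus V\simeq\Lambda_{X'}/\rad^2. \]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}(b)]
By Proposition~\ref{prop:quadratic}, $\Lambda$ is determined by
$A=\Lambda/\rad$, the bimodule $V=\rad/\rad^2$, and the kernel $I$ of the map
$V\otimes_AV\to\rad^2/\rad^3$. All of these depend only on $\Lambda/\rad^3$. By
Theorem~\ref{thm:main}(c), so does $X$. The last assertion is
Example~\ref{ex:hasse}.
\end{proof}

\end{document}
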